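\documentclass{amsart}

\usepackage{amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sq}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\restrict}{\upharpoonright}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\hgt}{ht}

\title{Weak square without Countryman lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

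\begin{document}

\begin{abstract}
We show that a special Aronszajn tree need not give rise to a Countryman line.
From a Mahlo cardinal we obtain a model in which $\square_{\omega_1,2}$ holds
and no linear order of size $\aleph_2$ has a square which is a union of
$\aleph_1$ chains. The same can be done at the successor of any regular
uncountable cardinal, and at all $\aleph_n$ with $2\leq n<\omega$ at once. The
large cardinal hypotheses and the width of the square sequence are optimal.
\end{abstract}

\maketitle

\section{Introduction}

In the 1970's Countryman asked whether there is an uncountable linear order
whose square, ordered coordinatewise, is a union of countably many chains.
Shelah \cite{shelah} constructed such an order in ZFC, and Todorcevic
\cite{acta} later showed that walks on the countable ordinals produce one in a
canonical way. These orders are now called Countryman lines. They are central to
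the structure theory of uncountable linear orders: Moore \cite{moore} proved
from the proper forcing axiom that every Aronszajn line contains one.

The definition makes sense at any successor cardinal. A
\emph{$\lambda^+$-Countryman line} is a linear order of size $\lambda^+$ whose
square is a union of $\lambda$ chains. It is well known that the intervals of
such a line give rise to a special $\lambda^+$-Aronszajn tree. So there is no
$\aleph_2$-Countryman line in Mitchell's model \cite{mitchell}, where there is no
special $\aleph_2$-Aronszajn tree.

In the positive direction there are two standard constructions. If
$\lambda^{<\lambda}=\lambda$, then Chang's two cardinal theorem \cite{chang}
transfers Shelah's example to $\lambda^+$. If $\square_\lambda$ holds, then
Todorcevic's construction can be carried out along a square sequence. Cummings,
Eisworth and Moore \cite{cem} have used a strengthening of $\square_\lambda$ to
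obtain examples which are moreover minimal. The two hypotheses
$\lambda^{<\lambda}=\lambda$ and $\square_\lambda$ are also the classical
sufficient conditions for a special $\lambda^+$-Aronszajn tree. This raises the
question of whether the tree is all that is needed. Does the existence of a
special $\lambda^+$-Aronszajn tree imply the existence of a
$\lambda^+$-Countryman line?

Recent work of Inamdar and Rinot \cite{ir} makes a positive answer look
plausible. With no assumptions on cardinal arithmetic, they show that a special
$\lambda^+$-Aronszajn tree suffices to recover much of the theory of walks on
$\omega_1$. For example, it yields a $C$-sequence for which the trees
$T(\rho_0)$, $T(\rho_1)$ and $T(\rho_2)$ are all special Aronszajn trees. They
also solve a problem of Moore by proving, for regular uncountable $\lambda$, that
if there is a $\lambda^+$-Aronszajn line, then some such line has no
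$\lambda^+$-Countryman subline. To our knowledge it has remained open whether
there can be special trees and no Countryman lines at all. We show that there
can.

\begin{theorem}\label{main}
Let $\mu<\lambda$ be regular cardinals with $\mu^{<\mu}=\mu$ and let
$\kappa>\lambda$ be Mahlo. There is a forcing extension with the same sequences
of ordinals of length less than $\mu$ and the same cardinals up to and including
$\lambda$, in which $2^\mu=\lambda^+=\kappa$, the principle
$\square_{\lambda,2}$ holds and there is no $\lambda^+$-Countryman line.
\end{theorem}

We can always take $\mu=\omega$, so the theorem applies to every regular
uncountable $\lambda$. The principle $\square_{\lambda,2}$ allows two clubs at
each level where $\square_\lambda$ allows one, and it implies that there is a
special $\lambda^+$-Aronszajn tree. Thus the theorem separates special trees
from Countryman lines with the narrowest possible square sequence. It also has a
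version for successive cardinals.

\begin{theorem}\label{successive}
If there are infinitely many Mahlo cardinals, then there is a forcing extension
in which, for all $n$ with $1\leq n<\omega$, $\square_{\aleph_n,2}$ holds and
there is no $\aleph_{n+1}$-Countryman line.
\end{theorem}

The proofs draw on two lines of earlier work. The first is Jensen's separation
of $\square_{\lambda,2}$ from $\square_\lambda$ (see \cite{cfm}), in which a
square sequence is added by initial segments and then threaded by further
forcing. We use the same posets. Jensen forces over a Levy collapse, and in the
presence of GCH this gives $\lambda^{<\lambda}=\lambda$ and hence a Countryman
line. The second is the analysis of Mitchell's collapse by means of the
approximation property \cite{mitchell,hamkins,mitchellapprox}. Over a suitable
Mitchell extension, this analysis shows that if there were a Countryman line,
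then threading an initial segment of the square sequence would add a new cut to a
smaller Countryman line.

The main difficulty is to show that this is impossible. The threading forcing
does add branches to special trees, so no general branch lemma will do. We use
the following consequence of being Countryman: the chain containing a pair
$(\beta,\gamma)$, together with enough of the cut of $\beta$, determines a
prescribed part of the cut of $\gamma$. With two clubs at each level we can build
two threads side by side, repeatedly fixing the cut given by the first while we
keep two options for the cut given by the second. There are $2^\mu$ ways to
choose among the options and only $\lambda$ chains, so some choice produces a
pair which lies in no chain.

Section \ref{preliminaries} collects the combinatorics of Countryman lines and
some facts about forcing. Section \ref{preparation} treats our version of
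Mitchell's forcing and Section \ref{mainforcing} treats the posets which add and
thread the square sequence. The argument with two threads is given in Section
\ref{twothreads}, and the theorems are deduced from it in Section
\ref{finalmodel}.

\section{Preliminaries}\label{preliminaries}

We begin with the square principles, in the notation of Schimmerling
\cite{schimmerling}.

\begin{definition}
A $\square_{\lambda,\nu}$-sequence is a sequence
$\langle\mathcal{C}_\xi\mid\xi<\lambda^+,\ \xi\text{ limit}\rangle$ such that for
each limit $\xi<\lambda^+$,
\begin{enumerate}
\item $1\leq|\mathcal{C}_\xi|\leq\nu$,
\item each member of $\mathcal{C}_\xi$ is a club in $\xi$ of order type at most
$\lambda$ and
\item if $C\in\mathcal{C}_\xi$ and $\zeta<\xi$ is a limit point of $C$, then
$C\cap\zeta\in\mathcal{C}_\zeta$.
\end{enumerate}
\end{definition}

The case $\nu=1$ is $\square_\lambda$ and the case $\nu=\lambda$ is weak square.
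Jensen \cite{jensen} proved that weak square is equivalent to the existence of a
special $\lambda^+$-Aronszajn tree. He also proved that if $\lambda$ is regular
and $\square_\lambda$ fails, then $\lambda^+$ is Mahlo in $L$.

It is convenient to place a Countryman line on an ordinal and to record the
chains by a coloring. The number of colors will always be $\lambda$.

\begin{definition}
A \emph{Countryman structure} on an ordinal $\delta$ is a pair $(\lhd,c)$ where
$\lhd$ is a strict linear order on $\delta$, $c:\delta\times\delta\to\lambda$ and
there are no $x\lhd x'$ and $y'\lhd y$ with $c(x,y)=c(x',y')$. Given such a
structure and $\beta,\xi<\delta$, we let
\[
I_\beta=\{x<\delta\mid x\lhd\beta\}\quad\text{and}\quad
U_\xi=\{I_\beta\cap\xi\mid\xi\leq\beta<\delta\}.
\]
A \emph{branch} of the structure is a set $I\subseteq\delta$ such that
$I\cap\xi\in U_\xi$ for all $\xi<\delta$.
\end{definition}

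\begin{remark}\label{absolute}
There is a $\lambda^+$-Countryman line if and only if there is a Countryman
structure on $\lambda^+$. Being a Countryman structure and being a branch of one
are absolute between transitive models. In particular, a $\lambda^+$-Countryman
line remains one in any outer model in which $\lambda$ and $\lambda^+$ are still
cardinals.
\end{remark}

We say that $\eta$ \emph{controls} $\xi$ if for all
$\beta,\beta'\in[\eta,\delta)$ and all $\gamma,\gamma'<\delta$,
\[
c(\beta,\gamma)=c(\beta',\gamma')\text{ and }I_\beta\cap\eta=I_{\beta'}\cap\eta
\quad\text{imply}\quad I_\gamma\cap\xi=I_{\gamma'}\cap\xi.
\]
If $\eta$ controls $\xi$, then so does every larger ordinal below $\delta$. The
first two parts of the next lemma are the familiar fact that Countryman lines are
Aronszajn. The third is a form of the Lipschitz property studied in
\cite{lipschitz}.

\begin{lemma}\label{cuts}
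Let $(\lhd,c)$ be a Countryman structure on $\lambda^+$.
\begin{enumerate}
\item For all $\xi<\lambda^+$, $|U_\xi|\leq\lambda$.
\item The structure has no branch.
\item Every $\xi<\lambda^+$ is controlled by some $\eta<\lambda^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), suppose that $B\subseteq[\xi,\lambda^+)$ has size $\lambda^+$ and the
sets $I_\beta\cap\xi$ for $\beta\in B$ are distinct. Then some ordinal below
$\xi$ lies $\lhd$-between any two members of $B$. So for each $\beta\in B$ we can
choose $y_\beta\lhd z_\beta\lhd y'_\beta$ with $y_\beta,y'_\beta\in B$,
$z_\beta<\xi$ and $c(\beta,y_\beta)=c(\beta,y'_\beta)$. There are
$\beta\lhd\beta'$ in $B$ for which this color is the same and
$z_\beta=z_{\beta'}$. Then $y_{\beta'}\lhd y'_\beta$ and
$c(\beta,y'_\beta)=c(\beta',y_{\beta'})$, a contradiction.

For (2), suppose that $I$ is a branch. Recursively choose an increasing sequence
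of ordinals $\langle\gamma_i\mid i<\lambda^+\rangle$ such that $I_{\gamma_i}$ and
$I$ agree on $\{\gamma_k\mid k<i\}$. The $\gamma_i$ in $I$ form a
$\lhd$-increasing sequence and the others form a $\lhd$-decreasing sequence.
Reversing $\lhd$ gives a Countryman structure with the same coloring, so after
passing to a subsequence we may assume that the $\gamma_i$ are
$\lhd$-increasing. For each $i$ there is a color $j_i$ such that
$c(\gamma_i,\gamma_k)=j_i$ for unboundedly many $k$. Choose $i<i'$ with
$j_i=j_{i'}$ and then $k'<k$ with
$c(\gamma_{i'},\gamma_{k'})=c(\gamma_i,\gamma_k)=j_i$. This is again a
contradiction.

For (3), define for $y<\xi$ and $j<\lambda$ the set
\[
K_{y,j}=\{x\mid\text{there are }x',z\text{ with }x\unlhd x',\ z\unlhd y
\text{ and }c(x',z)=j\}.
\]
By (2), $K_{y,j}\cap\eta\notin U_\eta$ for some $\eta<\lambda^+$, and hence for
all larger $\eta$. Fix a single $\eta$ which works for all $y<\xi$ and
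$j<\lambda$. If $\eta$ does not control $\xi$, then by symmetry there are
$\beta,\beta'\geq\eta$, ordinals $\gamma,\gamma'$, a color $j$ and $y<\xi$ such
that
\[
c(\beta,\gamma)=c(\beta',\gamma')=j,\quad I_\beta\cap\eta=I_{\beta'}\cap\eta
\quad\text{and}\quad\gamma\unlhd y\lhd\gamma'.
\]
The pair $(\beta,\gamma)$ witnesses that $I_\beta\subseteq K_{y,j}$. Conversely,
suppose that $(x',z)$ witnesses $x\in K_{y,j}$ and that $x<\eta$. Since
$z\lhd\gamma'$ and $c(x',z)=c(\beta',\gamma')$, we have $x'\unlhd\beta'$. As
$x\neq\beta'$, it follows that $x\in I_{\beta'}$. So
$K_{y,j}\cap\eta=I_\beta\cap\eta\in U_\eta$, contrary to the choice of $\eta$.
\end{proof}

The following proposition is essentially due to Todorcevic \cite{acta}; see also
\cite[Section 4]{cem}. We need it only to show that our results are optimal, and
we include a proof to make clear that no cardinal arithmetic is involved.

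\begin{proposition}\label{square}
If $\square_\lambda$ holds, then there is a $\lambda^+$-Countryman line.
\end{proposition}

\begin{proof}
For limit $\alpha$ let $C_\alpha$ be the club given by $\square_\lambda$, and let
$C_{\alpha+1}=\{\alpha\}$ for all $\alpha$. Define
$\rho_\alpha:\alpha+1\to\lambda^{<\omega}$ by $\rho_\alpha(\alpha)=\emptyset$ and
\[
\rho_\alpha(x)=\langle\otp(C_\alpha\cap x)\rangle^\frown
\rho_{\min(C_\alpha\setminus x)}(x)\quad\text{for }x<\alpha.
\]
Order $\lambda^{<\omega}$ by letting $\sigma<\tau$ if $\sigma$ properly extends
$\tau$ or is smaller at the first difference. By induction on $\alpha$, each
$\rho_\alpha$ is strictly increasing. For $\alpha\neq\alpha'$ the functions
$\rho_\alpha$ and $\rho_{\alpha'}$ differ at $\min(\alpha,\alpha')$. So we obtain
a linear order by letting $\alpha\lhd\alpha'$ if
$\rho_\alpha(x)<\rho_{\alpha'}(x)$ for the least $x$ at which they differ.

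If $\xi\leq\alpha$ is a limit ordinal, then there is $\sigma$ such that
$\rho_\alpha(x)=\sigma^\frown\rho_\xi(x)$ for all large $x<\xi$. Indeed, if
$\xi=\alpha$ or $\xi$ is a limit point of $C_\alpha$, then $\sigma=\emptyset$
works. Otherwise $C_\alpha\cap x=C_\alpha\cap\xi$ for all large $x<\xi$, and we
apply induction to $\min(C_\alpha\setminus\xi)$.

Let $\alpha\leq\beta<\lambda^+$. Descending from $\alpha$ and using the previous
paragraph at limit ordinals, we find $0=\xi_0<\dots<\xi_n=\alpha$ and
$\sigma_i,\tau_i$ for $1\leq i\leq n$ such that
\[
\rho_\alpha(x)=\sigma_i{}^\frown\rho_{\xi_i}(x)\quad\text{and}\quad
\rho_\beta(x)=\tau_i{}^\frown\rho_{\xi_i}(x)\quad
\text{whenever }\xi_{i-1}<x<\xi_i.
\]
Color $(\alpha,\beta)$ by the finite list of all the $\sigma_i$, $\tau_i$,
$\rho_\alpha(\xi_i)$ and $\rho_\beta(\xi_i)$. There are $\lambda$ colors.

Suppose that $(\alpha',\beta')$ has the same color, with division points
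$\xi'_i$, and let $x\leq\min(\alpha,\alpha')$. We check that $\rho_\alpha(x)$
compares with $\rho_{\alpha'}(x)$ exactly as $\rho_\beta(x)$ compares with
$\rho_{\beta'}(x)$. If $x$ lies in the $i$-th open interval of both divisions,
then both comparisons reduce to that of $\rho_{\xi_i}(x)$ with
$\rho_{\xi'_i}(x)$. Otherwise both are determined in the same way by the
positions of $x$ in the two divisions, because the functions are strictly
increasing and their values at corresponding division points agree.

It follows that $\alpha\lhd\alpha'$ implies $\beta\lhd\beta'$, so each color
class is a chain. The pairs with $\alpha>\beta$ are covered by the reflections of
these chains.
\end{proof}

We end the section with some facts about forcing, for which \cite{handbook} is a
general reference. A poset is \emph{$\lambda$-closed} if decreasing sequences of
length less than $\lambda$ have lower bounds. For an ordinal $\gamma$, it is
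\emph{$\gamma$-strategically closed} if the player who moves at the even
(including limit) stages can always continue in the game of building a decreasing
sequence of length $\gamma$. We write $\Add(\mu,\theta)$ for the poset which adds
$\theta\geq1$ Cohen subsets of $\mu$. It is isomorphic to its restriction below
any condition, and it is $\mu^+$-cc when $\mu^{<\mu}=\mu$.

\begin{fact}\label{absorb}
Let $\lambda<\alpha$ be regular with $\alpha^{<\lambda}=\alpha$. A separative
$\lambda$-closed poset of size $\alpha$ which forces $|\alpha|=\lambda$ is
forcing equivalent to $\Coll(\lambda,\alpha)$.
\end{fact}

Given a two step iteration $\P*\dot\Q$, the \emph{term order} on names for
elements of $\dot\Q$ puts $\dot q'$ below $\dot q$ when the trivial condition
forces $\dot q'\leq\dot q$.

\begin{fact}\label{terms}
If $\dot\Q$ is forced to be $\lambda$-closed or $\gamma$-strategically closed,
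then the term order has the same property. Both properties are preserved by full
support products. If $\kappa$ is Mahlo, then a $\kappa$-strategically closed
poset does not change $V_\kappa$ and preserves the Mahloness of $\kappa$.
\end{fact}

\section{The preparation forcing}\label{preparation}

Fix regular cardinals $\mu<\lambda$ with $\mu^{<\mu}=\mu$ and a Mahlo cardinal
$\kappa>\lambda$. Let $Z$ be the set of inaccessible cardinals in
$(\lambda,\kappa)$. We use Mitchell's forcing with its collapses placed at the
members of $Z$.

\begin{definition}
The conditions of $\M=\M(\mu,\lambda,\kappa)$ are the pairs $(p,q)$ such that
\begin{enumerate}
\item $p\in\Add(\mu,\kappa)$,
\item $q$ is a function whose domain is a subset of $Z$ of size less than
$\lambda$ and
\item for $\beta\in\dom(q)$, $q(\beta)$ is a nice $\Add(\mu,\beta)$-name for an
element of $\Coll(\lambda,\beta)$ as computed in the extension.
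\end{enumerate}
We let $(p',q')\leq(p,q)$ if $p'\leq p$, $\dom(q')\supseteq\dom(q)$ and
$p'\restrict\beta\Vdash q'(\beta)\leq q(\beta)$ for all $\beta\in\dom(q)$.
\end{definition}

Let $\C$ be the set of second coordinates, where $q'\leq q$ means
$(\emptyset,q')\leq(\emptyset,q)$. Then $\C$ is $\lambda$-closed and the identity
is a projection from $\Add(\mu,\kappa)\times\C$ to $\M$. If $G$ is $\M$-generic,
we write $G_\alpha$ for the induced generic for the restriction
$\M\restrict\alpha$ to coordinates below $\alpha$. The following is the standard
analysis of Mitchell's forcing \cite{mitchell,abraham}.

\begin{fact}\label{mitchellfacts}
Let $G$ be $\M$-generic and let $\alpha\in Z\cup\{\kappa\}$ be a limit point of
$Z$.
\begin{enumerate}
\item $\M\restrict\alpha$ is an $\alpha$-cc subset of $V_\alpha$. It adds no
sequences of ordinals of length less than $\mu$, preserves all cardinals and
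cofinalities up to and including $\lambda$ and forces
$2^\mu=2^\lambda=\lambda^+=\alpha$.
\item Every sequence of ordinals of length less than $\lambda$ in $V[G_\alpha]$
lies in the extension by $\Add(\mu,\alpha)$.
\item If $\alpha<\kappa$, then $V[G_{\alpha+1}]=V[G_\alpha][g][a]$, where $g$ is
generic over $V[G_\alpha]$ for $\Coll(\lambda,\alpha)^{V[G_\alpha]}$ and $a$ is
generic over $V[G_\alpha][g]$ for $\Add(\mu,1)$.
\item If $\alpha<\kappa$, then $V[G]$ is an extension of $V[G_{\alpha+1}]$ by a
projection of $\Add(\mu,\kappa)\times\Q$, where $\Q$ is $\lambda$-closed in
$V[G_{\alpha+1}]$.
\end{enumerate}
\end{fact}

The collapse $g$ will be used to absorb a square sequence and a thread. The Cohen
set $a$ ensures that the later collapses add no branches, even in the presence of
further Cohen forcing. This is the content of the next lemma. It is a variant of
a lemma of Hamkins \cite{hamkins}, with a proof in the style of Mitchell
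\cite{mitchellapprox}. A similar statement allowing a factor with a chain
condition is \cite[Lemma 5.4]{ungersuccessive}.

\begin{lemma}\label{approximation}
Let $N$ be a model of ZFC in which $\mu^{<\mu}=\mu$, $\R=\Add(\mu,1)$, $\dot\Q$
is an $\R$-name for a $\mu^+$-closed poset, $\P$ is $\mu^+$-cc and
$\cf(\delta)>\mu$. Let $F\times K$ be $(\R*\dot\Q)\times\P$-generic over $N$. If
$I\subseteq\delta$ is in $N[F][K]$ and $I\cap\xi\in N[K]$ for all $\xi<\delta$,
then $I\in N[K]$.
\end{lemma}

\begin{proof}
Suppose not. Working below a condition, we assume that $\dot I$ is forced to be a
counterexample. Say that $\dot q$ \emph{splits} $(r,p)\in\R\times\P$ at
$y<\delta$ if there are $r_0,r_1\leq r$ such that $(r_0,\dot q,p)$ and
$(r_1,\dot q,p)$ decide $y\in\dot I$ in opposite ways. This remains true when
$\dot q$ is extended in the term order.

We first show that for all $r$, $p$ and $\dot q$, there are $p'\leq p$ and
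$\dot q'$ below $\dot q$ in the term order such that $\dot q'$ splits $(r,p')$ at
some $y$. Take incompatible $r'_0,r'_1\leq r$ and a $\P$-generic $K'$ containing
$p$. Over $N[K']$ it is forced that $\dot I\notin N[K']$, so there is $y$ such
that $(r'_0,\dot q)$ does not decide $y\in\dot I$. Choose
$(r_1,\dot q_1)\leq(r'_1,\dot q)$ deciding this statement and
$(r_0,\dot q_0)\leq(r'_0,\dot q)$ deciding it the other way. Some $p'\leq p$ in
$K'$ forces that they do so. Let $\dot q'$ name $\dot q_e$ if $r_e$ is in the
generic, and $\dot q$ if neither $r_0$ nor $r_1$ is. Then $p'$ and $\dot q'$ are
as required.

For a fixed $r$ we can repeat this step to build a maximal antichain of $\P$
along with a decreasing sequence of terms. The process stops before stage $\mu^+$
by the chain condition, and it can pass through limit stages because the term
order is $\mu^+$-closed. Since $|\R|=\mu$, we can treat each $r\in\R$ in turn. We
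obtain a term $\dot q^*$ and maximal antichains $A_r\subseteq\P$ such that
$\dot q^*$ splits $(r,p)$ whenever $p\in A_r$. At most $\mu$ ordinals $y$ were
used, so they are all below some $\xi<\delta$.

Choose $(r,\dot q,p)\leq(1,\dot q^*,1)$ which forces $\dot I\cap\xi=\dot x$ for
some $\P$-name $\dot x$. Extend $p$ so that it lies below some $p'\in A_r$, and
let $r_0,r_1$ and $y<\xi$ witness that $\dot q^*$ splits $(r,p')$. Extend $p$
again to decide $y\in\dot x$. Now $(r,\dot q,p)$ decides $y\in\dot I$, while its
extensions $(r_0,\dot q,p)$ and $(r_1,\dot q,p)$ decide it in opposite ways. This
is a contradiction.
\end{proof}

\section{The main forcing}\label{mainforcing}

Let $\lambda$ be regular and uncountable. We recall Jensen's posets for adding
and threading a $\square_{\lambda,2}$-sequence.

\begin{definition}
A condition in $\Sq=\Sq(\lambda)$ is either empty or a sequence
$s=\langle\mathcal{C}^s_\xi\mid\xi\leq\hgt(s),\ \xi\text{ limit}\rangle$, where
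$\hgt(s)<\lambda^+$ is a limit ordinal and the three requirements for a
$\square_{\lambda,2}$-sequence hold at every limit $\xi\leq\hgt(s)$. The order is
end extension, and we set $\hgt(\emptyset)=0$.
\end{definition}

The poset $\Sq$ is $(\lambda+1)$-strategically closed and every condition has
extensions of arbitrarily large height below $\lambda^+$; see
\cite[Section 6]{cfm}. So it adds no $\lambda$-sequences of ordinals, preserves
$\lambda^+$ and forces $\square_{\lambda,2}$.

For $s\in\Sq$, let $T(s)$ consist of the empty set and all clubs appearing in $s$
which have order type less than $\lambda$. If $H$ is $\Sq$-generic, then the
\emph{threading forcing} in $V[H]$ is $\T=\bigcup_{s\in H}T(s)$, ordered by end
extension. We identify $\Sq*\dot\T$ with its dense subset of pairs $(s,t)$ with
$t\in T(s)$.

We also need \emph{triples} $(s,t_0,t_1)$ with $t_0,t_1\in T(s)$, ordered
coordinatewise. A pair or a triple is \emph{flat} if $s$ is nonempty and the
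remaining coordinates belong to $\mathcal{C}^s_{\hgt(s)}$. The next lemma is the
only place where we use that two clubs are allowed at each level.

\begin{lemma}\label{flat}
Every triple has a flat extension, and every decreasing sequence of fewer than
$\lambda$ flat triples has a flat lower bound. The same is true for pairs.
\end{lemma}

\begin{proof}
Given $(s,t_0,t_1)$ with $\hgt(s)=\xi$, let
$t'_e=t_e\cup\{\sup t_e\}\cup\{\xi+n\mid 0<n<\omega\}$ and extend $s$ by setting
$\mathcal{C}_{\xi+\omega}=\{t'_0,t'_1\}$. This gives a flat extension.

Consider a decreasing sequence of flat triples of limit length less than
$\lambda$. If the heights are eventually constant, then so is the sequence.
Otherwise let $\xi$ be the supremum of the heights and let $t_0$ and $t_1$ be the
unions of the second and third coordinates. These are clubs in $\xi$, their order
types are less than $\lambda$ by regularity, and their initial segments at limit
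points appear in the first coordinates. So we get a flat lower bound by taking
the union of the first coordinates and adding $\mathcal{C}_\xi=\{t_0,t_1\}$. The
proof for pairs is the same.
\end{proof}

In particular $\Sq*\dot\T$ adds no sequences of ordinals of length less than
$\lambda$. If $H*E$ is generic for it, then $\bigcup E$ is a club in
$(\lambda^+)^V$ of order type $\lambda$.

\begin{corollary}\label{collapse}
If $2^\lambda=\lambda^+$, then below any flat condition $\Sq*\dot\T$ is forcing
equivalent to $\Coll(\lambda,\lambda^+)$.
\end{corollary}

\begin{proof}
The flat pairs below the given one are dense there. They form a $\lambda$-closed
poset of size $\lambda^+$ which collapses $\lambda^+$. Under the reverse order
they form a tree in which every node has more than one immediate successor, so
the poset is separative. Now apply Fact \ref{absorb}.
\end{proof}

\begin{lemma}\label{master}
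Suppose that $W\subseteq W'$ are models of ZFC in which $\lambda$ is regular and
$\alpha=(\lambda^+)^W$. If $H*E\in W'$ is generic over $W$ for
$(\Sq*\dot\T)^W$, then $H$ has a lower bound in $\Sq^{W'}$.
\end{lemma}

\begin{proof}
In $W'$ we have $\alpha<\lambda^+$. Extend $\bigcup H$ by setting
$\mathcal{C}_\alpha=\{\bigcup E\}$. The initial segment of $\bigcup E$ at a limit
point $\zeta<\alpha$ is an initial segment of a member of $E$, and so it belongs
to $\mathcal{C}_\zeta$.
\end{proof}

\section{An abstract argument with two threads}\label{twothreads}

This section contains the central argument. It involves no large cardinals, and
the ground model $V$ is arbitrary. We will later apply it in an intermediate
Mitchell extension.

\begin{theorem}\label{nobranch}
Let $\mu<\lambda$ be regular with $\mu^{<\mu}=\mu$ and $2^\mu>\lambda$. Let
$\alpha=\lambda^+$, let $\P=\Add(\mu,\theta)$ for some $\theta$ and let
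$(H*E)\times K$ be generic for $(\Sq(\lambda)*\dot\T)\times\P$. Then no
Countryman structure on $\alpha$ in $V[H][K]$ has a branch in $V[H*E][K]$.
\end{theorem}

Suppose otherwise. Fix $\Sq\times\P$-names for $\lhd$ and $c$, a name $\dot I$
and a condition $(s_*,t_*,p_*)$ which forces that $(\lhd,c)$ is a Countryman
structure on $\alpha$ with branch $\dot I$. We may assume that $p_*$ is trivial.
All pairs considered below extend $(s_*,t_*)$.

Note that if $(s,t,p)$ forces an absolute statement involving only
$\Sq\times\P$-names, then $(s,p)$ forces it in $\Sq\times\P$. Note also that $\P$
is $\mu^+$-cc in each of $V$, $V[H]$ and $V[H*E]$. In particular
$\alpha=\lambda^+$ in $V[H][K]$, so $(s_*,1)$ forces that Lemma \ref{cuts}
applies to $(\lhd,c)$.

By an \emph{ordinal term} we mean a $\P$-name in $V$ for an ordinal below
$\alpha$. We say that $(s,t)$ \emph{reads} the ordinal term $b$ at $\xi$ if
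\[
(s,t,1)\Vdash b\geq\xi\text{ and }\dot I\cap\xi=I_b\cap\xi.
\]
We divide the proof into a series of claims.

\begin{claim}\label{read}
For every $\xi<\alpha$, every pair has an extension which reads some ordinal term
at $\xi$.
\end{claim}

\begin{proof}
Take a generic $H*E$ containing the pair. In $V[H*E]$ there is a maximal
antichain of conditions in $\P$, each of which forces
$\dot I\cap\xi=I_\beta\cap\xi$ for a particular $\beta\in[\xi,\alpha)$. The
antichain and the associated ordinals form a set of size at most $\mu<\lambda$.
So the name $b$ which they define is in $V$, and some condition in $H*E$ reads
$b$ at $\xi$.
\end{proof}

Next we split a thread into two which disagree about $\dot I$ no matter what the
$\P$-generic is. Splitting along a maximal antichain is a device used in
\cite{ungerfragility}.

\begin{claim}\label{split}
For every pair $(s,t)$ there are a triple $(s',t^0,t^1)\leq(s,t,t)$, an ordinal
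$\xi<\alpha$ and ordinal terms $b^0,b^1$ such that $(s',t^e)$ reads $b^e$ at
$\xi$ for $e<2$ and
\[
(s',1)\Vdash I_{b^0}\cap\xi\neq I_{b^1}\cap\xi.
\]
\end{claim}

\begin{proof}
We build a decreasing sequence of flat triples $(s_i,t^0_i,t^1_i)$ below
$(s,t,t)$, pairwise incompatible conditions $p_i\in\P$ and ordinals $y_i<\alpha$
such that $(s_{i+1},t^0_{i+1},p_i)$ and $(s_{i+1},t^1_{i+1},p_i)$ decide
$y_i\in\dot I$ in opposite ways. At limit stages $i<\mu^+\leq\lambda$ we use
Lemma \ref{flat}.

Suppose that we have the $i$-th triple. If $\{p_k\mid k<i\}$ is a maximal
antichain, then we stop. Otherwise choose $p$ incompatible with all its members
and take a generic $H\times K$ containing $(s_i,p)$. By Lemma \ref{cuts} the
structure has no branch in $V[H][K]$. So, viewing $\T$ as a forcing over this
model, there is $y_i$ such that $t^0_i$ does not decide $y_i\in\dot I$. Extend
$t^1_i$ to decide this statement and extend $t^0_i$ to decide it the other way.
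Choose $(s'',p_i)\leq(s_i,p)$ in $H\times K$ which forces these facts and is such
that both extensions are in $T(s'')$. A flat extension of the resulting triple
completes the step.

By the chain condition we stop at some stage below $\mu^+$. Let $\xi<\alpha$ be
above all the $y_i$. Apply Claim \ref{read} twice to extend the last triple to
$(s',t^0,t^1)$, where $(s',t^e)$ reads some $b^e$ at $\xi$. Then $(s',p_i)$
forces that $y_i$ is in exactly one of $I_{b^0}$ and $I_{b^1}$. The claim follows
since the $p_i$ form a maximal antichain.
\end{proof}

We now bring in the other thread and the coloring. Let $\dot J\in V$ be a
$\P$-name for a subset of $\lambda$. We say that a triple $(s,u,t)$
\emph{confines the color to} $\dot J$ if the following holds for all sufficiently
large $\delta<\alpha$. Whenever $(s',u',t')\leq(s,u,t)$, $(s',u')$ reads $a$ at
$\delta$ and $(s',t')$ reads $b$ at $\delta$, we have
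$(s',1)\Vdash c(a,b)\in\dot J$.

\begin{claim}\label{confine}
Every triple $(s,u,t)$ has two flat extensions which confine the color to names
$\dot J^0$ and $\dot J^1$ respectively, where
$\Vdash_\P\dot J^0\cap\dot J^1=\emptyset$.
\end{claim}

\begin{proof}
Apply Claim \ref{split} to $(s,t)$ to obtain $s',t^0,t^1,\xi,b^0$ and $b^1$. The
thread $u$ is left alone during this step, and it still belongs to $T(s')$. By
Lemma \ref{cuts}(3) and the chain condition of $\P$, we can extend $s'$ and find
$\eta<\alpha$ such that $(s',1)$ forces that $\eta$ controls $\xi$. By Claim
\ref{read} we can extend $s'$ again and find $u^+$ extending $u$ such that
$(s',u^+)$ reads some ordinal term $a^+$ at $\eta$.

In the extension by $\Sq\times\P$ define, for $e<2$,
\[
J^e=\{c(\beta,\gamma)\mid\eta\leq\beta<\alpha,\ \gamma<\alpha,\
I_\beta\cap\eta=I_{a^+}\cap\eta,\ I_\gamma\cap\xi=I_{b^e}\cap\xi\}.
\]
The condition $(s',1)$ forces that $\eta$ controls $\xi$ and that
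$I_{b^0}\cap\xi\neq I_{b^1}\cap\xi$. Hence it forces that $J^0$ and $J^1$ are
disjoint. A nice $\P$-name for a subset of $\lambda$ has size at most $\lambda$,
so $\Sq$ adds no such names. We can therefore find $s^+\leq s'$ and $\P$-names
$\dot J^0,\dot J^1$ in $V$ such that $(s^+,1)\Vdash J^e=\dot J^e$ for $e<2$. Then
$\Vdash_\P\dot J^0\cap\dot J^1=\emptyset$.

Let $\delta\geq\max(\xi,\eta)$, and suppose that $(s'',u',t')\leq(s^+,u^+,t^e)$
is such that $(s'',u')$ reads $a$ and $(s'',t')$ reads $b$ at $\delta$. Then
$(s'',1)$ forces
\[
a\geq\eta,\quad I_a\cap\eta=I_{a^+}\cap\eta\quad\text{and}\quad
I_b\cap\xi=I_{b^e}\cap\xi,
\]
and so it forces $c(a,b)\in\dot J^e$. Thus any flat extension of $(s^+,u^+,t^e)$
confines the color to $\dot J^e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nobranch}]
Working in $V$, we choose flat triples $w_\sigma$ for $\sigma\in2^{\leq\mu}$,
decreasing along each branch, and $\P$-names $\dot J^0_\sigma,\dot J^1_\sigma$
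for $\sigma\in2^{<\mu}$. Let $w_\emptyset$ be a flat extension of
$(s_*,t_*,t_*)$. Given $w_\sigma$ with $\sigma\in2^{<\mu}$, use Claim
\ref{confine} to choose $w_{\sigma^\frown e}$ confining the color to
$\dot J^e_\sigma$, where $\dot J^0_\sigma$ and $\dot J^1_\sigma$ are forced to be
disjoint. At limit levels use Lemma \ref{flat}, which applies because
$\mu<\lambda$.

For $x\in2^\mu$ let $\dot J_x$ be a $\P$-name for
$\bigcap_{i<\mu}\dot J^{x(i)}_{x\restrict i}$. If $x\neq x'$, then $\dot J_x$ and
$\dot J_{x'}$ are forced to be disjoint. So by the chain condition, for each
$j<\lambda$ there are at most $\mu$ many $x$ such that some condition forces
$j\in\dot J_x$. Since $2^\mu>\lambda$, there is $x\in2^\mu$ with
$\Vdash_\P\dot J_x=\emptyset$.

Choose $\delta<\alpha$ large enough for the confinement property of every
$w_{x\restrict(i+1)}$ with $i<\mu$. By Claim \ref{read} there is
$(s,u,t)\leq w_x$ such that $(s,u)$ reads some $a$ at $\delta$ and $(s,t)$ reads
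some $b$ at $\delta$. Then $(s,1)$ forces
$c(a,b)\in\dot J^{x(i)}_{x\restrict i}$ for all $i<\mu$. So it forces that
$\dot J_x$ is nonempty, which contradicts the choice of $x$.
\end{proof}

\section{The absence of Countryman lines in the final model}\label{finalmodel}

Let $\mu$, $\lambda$ and $\kappa$ be as in Section \ref{preparation}. Let $G$ be
generic for $\M(\mu,\lambda,\kappa)$ and let $H$ be generic over $V[G]$ for
$\Sq=\Sq(\lambda)^{V[G]}$. By Fact \ref{mitchellfacts} and the properties of
$\Sq$, the model $V[G][H]$ satisfies $\square_{\lambda,2}$ and has the cardinal
structure described in Theorem \ref{main}. So by Remark \ref{absolute}, that
theorem follows from the next lemma. The additional Cohen forcing is needed for
Theorem \ref{successive}.

\begin{lemma}\label{final}
If $K$ is generic over $V[G][H]$ for $\Add(\mu,\theta)$, for any $\theta$, then
there is no $\kappa$-Countryman line in $V[G][H][K]$.
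\end{lemma}

\begin{proof}
A Countryman structure on $\kappa$ depends on at most $\kappa$ of the Cohen sets,
and it survives adding more of them. So we may assume that $\theta=\kappa$. Let
$\P=\Add(\mu,\kappa)$, and suppose for a contradiction that
$(s_0,1)\in\Sq\times\P$ forces over $V[G]$ that $(\lhd,c)$ is a Countryman
structure on $\kappa$. We will choose new generics below this condition.

First we reflect the situation to an inaccessible cardinal. In $V[G]$, let $A$ be
the set of $(s,\xi,\tau,\zeta)\in H(\kappa)$ such that $s\leq s_0$,
$\xi<\zeta<\kappa$, $\tau$ is a $\P$-name and $(s,1)$ forces that
\begin{enumerate}
\item $\tau$ is the restriction of $(\lhd,c)$ to $\xi$ and
\item every member of $U_\xi$ is $I_\beta\cap\xi$ for some
$\beta\in[\xi,\zeta)$.
\end{enumerate}
For each $\xi<\kappa$, the conditions $s$ for which there are $\tau$ and $\zeta$
with $(s,\xi,\tau,\zeta)\in A$ are dense below $s_0$. For the first requirement
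this is because the restriction has a $\P$-name of hereditary size at most
$\lambda$ and $\Sq$ adds no $\lambda$-sequences. For the second it follows from
Lemma \ref{cuts}(1) and the chain condition of $\P$.

Since $\kappa$ is Mahlo, for a large regular $\chi$ there is $X\prec H(\chi)$ in
$V$ which contains $\M$ and names for $A$ and $s_0$, and is such that
$X\cap V_\kappa=V_\alpha$ for some $\alpha\in Z$. By elementarity $\alpha$ is a
limit point of $Z$. Let $W=V[G_\alpha]$. By the $\kappa$-cc, every maximal
antichain of $\M$ in $X$ is contained in $\M\restrict\alpha$. It follows that
$X[G]\cap H(\kappa)^{V[G]}=H(\alpha)^W$ and that $A_\alpha=A\cap H(\alpha)^W$
belongs to $W$. Moreover $s_0\in H(\alpha)^W$ and
\[
(H(\alpha)^W,\in,A_\alpha)\prec(H(\kappa)^{V[G]},\in,A).
\]
The poset $\Sq_\alpha=\Sq\cap H(\alpha)^W$ is $\Sq(\lambda)$ as computed in $W$.
By elementarity, the density statement above holds for $\Sq_\alpha$, $A_\alpha$
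and all $\xi<\alpha$.

Next we choose the generics. Let $g$ and $a$ be as in Fact
\ref{mitchellfacts}(3). In $W$ we have $2^\lambda=\lambda^+=\alpha$, so by
Corollary \ref{collapse} we can write $W[g]=W[H_\alpha*E]$, where $H_\alpha*E$ is
generic over $W$ for $\Sq_\alpha*\dot\T$ and $s_0\in H_\alpha$. By Lemma
\ref{master}, $H_\alpha$ has a lower bound $s^*\in\Sq$. Let $H\times K$ be generic
over $V[G]$ for $\Sq\times\P$ with $s^*\in H$, and interpret $(\lhd,c)$ in
$V[G][H][K]$.

For every $\xi<\alpha$ there is $(s,\xi,\tau,\zeta)\in A_\alpha$ with
$s\in H_\alpha\subseteq H$. By the first requirement, the restriction of
$(\lhd,c)$ to $\alpha$ can be computed from $A_\alpha$, $H_\alpha$ and $K$. So it
is a Countryman structure on $\alpha$ which lies in $W[H_\alpha][K]$. By the
second requirement, the set
\[
I=\{x<\alpha\mid x\lhd\alpha\}
\]
is a branch of this restricted structure.

Finally we locate $I$. It has a $\P$-name of size at most $\lambda$ in $V[G][H]$,
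and hence $I\in V[G][K]$. By Fact \ref{mitchellfacts}(4), after forcing with a
quotient we have
\[
V[G][K]\subseteq W[g][a*Q][K'].
\]
Here $Q$ is generic for a poset which is $\lambda$-closed in $W[g][a]$, and $K'$
is the product of $K$ with the Cohen part of $G$ above $\alpha$. Thus $K'$ is
generic over $W[g][a*Q]$ for a poset isomorphic to $\Add(\mu,\kappa)$. The proper
initial segments of $I$ lie in $W[H_\alpha][K]\subseteq W[g][K']$, and
$\cf(\alpha)=\lambda>\mu$ in $W[g]$. So Lemma \ref{approximation} with $N=W[g]$
gives
\[
I\in W[g][K']=W[H_\alpha*E][K'].
\]
We have found a Countryman structure on $\alpha$ in $W[H_\alpha][K']$ with a
branch in $W[H_\alpha*E][K']$. Since $\mu^{<\mu}=\mu$ and
$2^\mu=\alpha=\lambda^+$ in $W$, this contradicts Theorem \ref{nobranch} applied
in $W$.
\end{proof}

To treat all the $\aleph_n$ together we use a method of Unger
\cite{ungersuccessive}. For each cardinal we pass to an outer model in which the
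closed part of the later forcing has been done first, as a term forcing, and we
check that the cardinal is still Mahlo after that step.

\begin{proof}[Proof of Theorem \ref{successive}]
Let $\kappa_0=\omega_1$ and let $\kappa_1<\kappa_2<\cdots$ be Mahlo cardinals
with supremum $\theta$. Let $\A_0$ be trivial and let
\[
\A_{n+1}=\A_n*\dot\M(\omega,\kappa_n,\kappa_{n+1})*\dot\Sq(\kappa_n).
\]
Inductively $|\A_n|<\kappa_{n+1}$, so $\kappa_{n+1}$ is Mahlo after forcing with
$\A_n$ and $\A_n*\dot\M$ is $\kappa_{n+1}$-cc. Hence we need only use names from
$V_{\kappa_{n+1}}$ at this step. With this convention, for $n\geq1$ the poset
$\A_n$ is a subset of $V_{\kappa_n}$ which depends only on $V_{\kappa_n}$. It
forces $\kappa_m=\aleph_{m+1}$ for $m\leq n$ and $\square_{\kappa_m,2}$ for
$m<n$.

On a dense set the $m$-th coordinate of a condition has the form
$(p_m,\dot q_m,\dot s_m)$. Here $p_m$ is an actual element of
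$\Add(\omega,\kappa_{m+1})$, $\dot q_m$ is an $\A_m$-name for an element of the
poset $\C$ associated with $\M(\omega,\kappa_m,\kappa_{m+1})$, and $\dot s_m$ is
an $\A_m*\dot\M$-name for an element of $\Sq(\kappa_m)$. Let $\A_\omega$ be the
set of all $\omega$-sequences of this form in which $p_m$ is empty for all but
finitely many $m$. One sequence extends another if this is true of their
restrictions to each $\A_n$. Let $F$ be $\A_\omega$-generic and let $F_n$ be the
induced generic for $\A_n$. We show that $V[F]$ is the required model.

Fix $n\geq1$. Let $\P_n$ be the finite support product of the posets
$\Add(\omega,\kappa_{m+1})$ for $m\geq n$, which is isomorphic to
$\Add(\omega,\theta)$. Let $\Q_n$ be the full support product over $m\geq n$ of
the term orders on the names $\dot q_m$ and $\dot s_m$. By Fact \ref{terms},
$\Q_n$ is $\kappa_n$-strategically closed.

The natural map from $\A_n\times\P_n\times\Q_n$ to $\A_\omega$ is a projection.
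To see this, suppose that $b=\langle(p'_m,\dot q'_m,\dot s'_m)\mid
m<\omega\rangle$ extends the image of a condition with terms $\dot q_m,\dot s_m$
for $m\geq n$. We modify the terms of $b$ for $m\geq n$ as follows. If
$b\restrict m$ is not in the generic, let $\dot q''_m$ name $\dot q_m$. If it is,
let $\dot q''_m$ name an extension of $\dot q_m$ in $\C$ such that
$(p'_m,\dot q''_m)$ is equivalent to $(p'_m,\dot q'_m)$ in $\M$. Such an
extension is obtained by mixing names at each coordinate. Similarly, let
$\dot s''_m$ name $\dot s'_m$ if $(b\restrict m)^\frown(p'_m,\dot q'_m)$ is in
the generic, and $\dot s_m$ otherwise. The new terms extend the old ones in
$\Q_n$, and together with $b\restrict n$ and the $p'_m$ they give a condition
equivalent to $b$.

It follows that in a further extension there are mutual generics $Q$ for $\Q_n$,
$F_n$ for $\A_n$ and $K$ for $\P_n$ such that
\[
V[F_n]\subseteq V[F]\subseteq V[Q][F_n][K].
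\]
By Fact \ref{terms}, $V[Q]$ has the same $V_{\kappa_n}$ as $V$ and $\kappa_n$ is
still Mahlo there. So $\A_n$ has the same definition in $V[Q]$, and $\kappa_n$ is
Mahlo in $V[Q][F_{n-1}]$. We apply Lemma \ref{final} over this last model with
$\mu=\omega$, $\lambda=\kappa_{n-1}$ and $\kappa=\kappa_n$. We conclude that in
$V[Q][F_n][K]$ there is no $\kappa_n$-Countryman line, while
$\kappa_m=\aleph_{m+1}$ for all $m\leq n$.

The three displayed models therefore have the same cardinals up to and including
$\kappa_n$. The $\square_{\aleph_n,2}$-sequence from $V[F_n]$ is still such a
sequence in $V[F]$, and by Remark \ref{absolute} there is no
$\aleph_{n+1}$-Countryman line in $V[F]$.
\end{proof}

We can now see that the hypotheses of both theorems are necessary.

\begin{corollary}
The following are equiconsistent over ZFC.
\begin{enumerate}
\item There is a Mahlo cardinal.
\item There is no $\aleph_2$-Countryman line.
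\item $\square_{\omega_1,2}$ holds and there is no $\aleph_2$-Countryman line.
\end{enumerate}
Moreover, the conclusion of Theorem \ref{successive} is equiconsistent with the
existence of infinitely many Mahlo cardinals.
\end{corollary}

\begin{proof}
The upper bounds are Theorems \ref{main} and \ref{successive}. If $\lambda$ is
regular and there is no $\lambda^+$-Countryman line, then $\square_\lambda$ fails
by Proposition \ref{square}, and so $\lambda^+$ is Mahlo in $L$.
\end{proof}

Mitchell \cite{mitchell} refuted the transfer property
$(\aleph_1,\aleph_0)\to(\aleph_2,\aleph_1)$ by eliminating special
$\aleph_2$-Aronszajn trees. Our models show that the property can fail even when
those trees exist.

\begin{corollary}
In the model of Theorem \ref{main}, $\square_{\lambda,2}$ holds and
$(\aleph_1,\aleph_0)\to(\lambda^+,\lambda)$ fails.
\end{corollary}

\begin{proof}
Consider the first order sentence which says that $\lhd$ is a linear order, that
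$c$ is a binary function with values in a unary predicate $U$, and that each
fiber of $c$ is a chain. By Shelah's theorem \cite{shelah} it has a model of size
$\aleph_1$ in which $U$ is countably infinite. A model of size $\lambda^+$ in
which $U$ has size $\lambda$ would be a $\lambda^+$-Countryman line.
\end{proof}

\end{document}
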